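\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\title{On the unirationality of K\"uchle fourfolds}
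\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M20, 14J35, 14J45, 14M15}

\begin{document}

\begin{abstract}
We prove that all smooth K\"uchle fourfolds are unirational, and that the same holds for four infinite series of Fano complete intersections of index one in Grassmannians of lines. It follows that rational points on these varieties are potentially dense.
\end{abstract}

\maketitle

\section*{Introduction}
A \emph{K\"uchle fourfold} is a complex Fano fourfold of index one cut out in a Grassmannian, other than a projective space, by a section of a completely reducible, globally generated homogeneous vector bundle. These fourfolds were classified in \cite{Kuchle}. They form thirteen families of Picard number one and four families of higher Picard number.

Their three-dimensional counterparts, the prime Fano threefolds of genus at least six, have long been known to be unirational (see \cite{IP}). In dimension four most of the progress concerns irrationality: quantum cohomology has recently shown that the very general member of eight of K\"uchle's families is not rational (see \cite{Fay} and Example~\ref{ex irrational}). In the positive direction, Kuznetsov \cite{Kuz} described the four families of higher Picard number. Bolognesi, Ciliberto and Verra \cite{BCV} proved that the general linear section of index one of $\Gr(2,N)$ is unirational when $N$ is odd, and for $N=7$ this is one of K\"uchle's families. We are not aware of any unirationality result for the general members of the other twelve families of Picard number one.

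Here we settle the unirationality problem for the whole list, with no generality assumption: every smooth K\"uchle fourfold is unirational (Theorem~\ref{thm kuchle} and Table~\ref{table}). The method works in any dimension. It applies to the smooth Fano complete intersections in $\Gr(2,N)$ defined by linear equations together with at most two quadrics, or with one cubic (Theorem~\ref{thm ci}). This includes the linear sections with $N$ even, which were not covered by the unirationality theorem of \cite{BCV}, and hence the general Pfaffian hypersurface of degree $m$ in $\PP^{2m-2}$ (Corollary~\ref{cor pfaffian}).

In the new cases we find a family of rational self-maps of the variety, parameterized by an affine space, and we apply it repeatedly to a general point. If the points so obtained are not dense, the family preserves a nonzero sheaf of $1$-forms, and we exclude this by looking at its determinant.

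The paper has three sections. Section~\ref{prelim} collects the facts we need on K\"uchle fourfolds and proves the unirationality criteria. Section~\ref{results} states the two theorems and proves the one on complete intersections. Section~\ref{cases} goes through K\"uchle's list.

\section{Preliminaries}\label{prelim}
We work over $\CC$, and varieties are irreducible. We write $\PP(V)$ for the space of lines in a vector space $V$ of dimension $N$, and $\Gr(k,V)=\Gr(k,N)$ for the Grassmannian of $k$-dimensional subspaces. The tautological subbundle and quotient bundle are $\cU$ and $\cQ$, so that $\det\cU^\vee=\det\cQ=\cO(1)$. Recall that a Fano manifold $X$ has torsion-free Picard group, and that $H^0(X,\Omega_X^c)=0$ for all $c>0$.

\subsection{K\"uchle's list}\label{sec list}
The classification in \cite{Kuchle} has $21$ entries. Three of them give varieties of index two (intersections of three quadrics in $\PP^7$, and $(\PP^1)^4$), and we leave these aside. The other $18$ are the pairs $(G,\cF)$ in Table~\ref{table}. A \emph{smooth K\"uchle fourfold} of a given type is the zero scheme $X\subset G$ of a section of $\cF$ that is transverse to the zero section. By adjunction, $\omega_X=\cO_X(-1)$.

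The transverse sections form an open subset of $H^0(G,\cF)$, so the Picard number depends only on the type. It equals one except for the types (b4), (b9), (c7) and (d3); see \cite{Kuchle} and \cite[Section~1]{Kuz}. The types (b3) and (b7) give the same family \cite{Manivel}.

\subsection{Known results}
\begin{example}\label{ex kuznetsov}
The types of higher Picard number are described in \cite{Kuz}.
\begin{itemize}
\item A smooth fourfold of type (b4) is a divisor of bidegree $(2,2)$ in the flag variety $\mathrm{Fl}(1,3;4)\subset\PP^3\times\PP^3$, which is the variety of lines of a smooth quadric $Q^4\subset\PP^5$ \cite[Proposition~2.1]{Kuz}.
\item The general fourfolds of types (b9) and (d3) are rational; see \cite{Casagrande} and \cite[Theorem~2.5 and Section~3]{Kuz}.
\item The zero locus of a general section of $\bigwedge^3\cU^\vee$ on $\Gr(5,8)$ is the blow-up of $\PP^5$ along a Veronese surface, and $\cO(1)$ corresponds to the cubics through this surface \cite[Theorem~4.10 and Corollary~4.11]{Kuz}. Its hyperplane sections are of type (c7).
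\end{itemize}
\end{example}

\begin{example}\label{ex bcv}
Let $X$ be the intersection of $\Gr(2,N)$ with $N-1$ general hyperplanes. If $N$ is odd, then $X$ is unirational \cite[Section~5]{BCV}. If $N=2m$, then $X$ is birational to the hypersurface of degree $m$ in $\PP^{2m-2}$ defined by the Pfaffian of the corresponding linear system of skew forms \cite[Theorem~9]{BCV}. For $m=3$ this is Fano's birational map from a threefold of degree $14$ to a cubic threefold.
\end{example}

\begin{example}\label{ex irrational}
The very general fourfold is irrational for the types (b8), (b11), (c1), (c6) by \cite[Theorem~1.1]{Fay}, and for (c5) by \cite[Proposition~5.1]{BFGMP}. The same is true for (c7), by Fay, and for (b10) and (c2), by Alexeev, Cavenaghi, Galindo, Georgiev, Katzarkov and Martins; see the introduction of \cite{Fay}.
\end{example}

\subsection{Alternating $3$-forms in seven and eight variables}
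The next lemma will let us treat all smooth members of the families defined by a $3$-form.

\begin{lemma}\label{lem trivector}
Let $\dim V\in\{7,8\}$, and let $\omega\in\bigwedge^3V^\vee$ lie outside the open $\mathrm{GL}(V)$-orbit. Then there is a subspace $P\subset V$ of dimension $3$ such that $\omega(P,P,V)=0$.
\end{lemma}
\begin{proof}
The affine tangent space to $\Gr(3,V)$ at $P$ is $\bigwedge^2P\wedge V$. So the forms admitting such a subspace make up the cone over the dual variety of $\Gr(3,V)$. This cone is a $\mathrm{GL}(V)$-invariant hypersurface (see \cite{Lascoux,Tevelev}). The complement of the open orbit is an irreducible hypersurface, of degree $7$ or $16$ respectively \cite{SK}. Hence the two coincide.
\end{proof}

\subsection{Iterating a rational family of self-maps}
For a variety $X$, let $\Omega(X)$ be the $\CC(X)$-vector space of rational $1$-forms. If $s:\Delta\dashrightarrow X$ is dominant and $M\subseteq\Omega(X)$ is a subspace, we denote by $s^*M\subseteq\Omega(\Delta)$ the span of the pull-backs of the elements of $M$. It has the same dimension as $M$.

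The following proposition is an infinitesimal variant of the usual construction of quotients by chains of subvarieties (see \cite[Section~IV.4]{KollarBook}).

\begin{proposition}\label{prop iteration}
Let $s,t:\Delta\dashrightarrow X$ be dominant rational maps of varieties, with $\CC(\Delta)$ purely transcendental over $s^*\CC(X)$. If $X$ is not unirational, then there is a nonzero subspace $M\subseteq\Omega(X)$ such that $s^*M=t^*M$.
\end{proposition}
\begin{proof}
Assume that there is no such subspace. Define
\[
M_0=\Omega(X),\qquad M_{k+1}=\{\eta\in\Omega(X)\;:\;s^*\eta\in t^*M_k\}.
\]
By induction this sequence is decreasing. Its limit $M$ satisfies $s^*M\subseteq t^*M$, and equality holds because the dimensions agree. Hence $M_k=0$ for $k\gg0$.

Put $K=\CC(X)$ and $L=\CC(\Delta)=(s^*K)(z_1,\dots,z_r)$. Let $F$ be obtained from $K$ by adjoining independent variables $z_i^{(m)}$, for $1\le i\le r$ and $m\ge0$. Let $F_m\subseteq F$ be generated over $K$ by the $z_i^{(l)}$ with $l<m$. Define embeddings $\iota_m:K\to F_m$ and $j_m:L\to F_{m+1}$ recursively by
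\[
\iota_0=\mathrm{id},\qquad j_m\circ s^*=\iota_m,\qquad j_m(z_i)=z_i^{(m)},\qquad \iota_{m+1}=j_m\circ t^*.
\]
Thus $\iota_m$ corresponds to the $m$-th iterate $\phi_m:X\times\mathbb A^{rm}\dashrightarrow X$ of the family of self-maps defined by $t$.

Since the characteristic is zero, $\iota_m$ and $j_m$ induce injections of $F\otimes_K\Omega(X)$ and $F\otimes_L\Omega(\Delta)$ into $\Omega_{F/\CC}$. For $M\subseteq\Omega(X)$ we write $\iota_mM$ for the $F$-span of its image, and we do likewise for $j_m$. Set
\[
\Omega_m=\iota_m\Omega(X),\qquad A_m=\Omega_0\cap\Omega_m .
\]
We have $\Omega_{m+1}\subseteq j_m\Omega(\Delta)=\Omega_m\oplus\bigoplus_iF\,dz_i^{(m)}$, and the $dz_i^{(m)}$ are linearly independent modulo $\Omega_0+\Omega_m$. Therefore $A_{m+1}\subseteq A_m$, and there is $m_0$ such that $A=A_m$ is independent of $m\ge m_0$.

We claim that
\begin{equation}\label{claim}
A\subseteq\iota_mM_k\qquad\text{for all }k\ge0\text{ and }m\ge m_0.
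\end{equation}
This is clear for $k=0$. Suppose it holds for some $k$, and let $m\ge m_0$. Both $\Omega_0$ and $\Omega_m$ come from subspaces of $\Omega_{F_m/\CC}$, so $A=A_m$ is spanned by elements of the form
\[
a=\sum_l c_l\,\iota_m(\eta_l),\qquad c_l\in F_m,\quad \eta_l\in\Omega(X).
\]
We may take the $c_l$ linearly independent over $\iota_m(K)$. They are then linearly independent over $j_m(L)$, because the $z_i^{(m)}$ are algebraically independent over $F_m$. By the induction hypothesis,
\[
\sum_l c_l\,j_m(s^*\eta_l)=a\in\iota_{m+1}M_k=j_m(t^*M_k).
\]
It follows that $s^*\eta_l\in t^*M_k$ for each $l$, that is, $\eta_l\in M_{k+1}$. This proves \eqref{claim}.

We conclude that $\Omega_0\cap\Omega_m=0$ for $m\ge m_0$. This says that the differential of $\phi_m$ along the factor $\mathbb A^{rm}$ is generically surjective. So $\phi_m(x,\cdot):\mathbb A^{rm}\dashrightarrow X$ is dominant for general $x\in X$, and $X$ is unirational.
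\end{proof}

Suppose that $X$ is smooth and projective, and let $M\subseteq\Omega(X)$ have dimension $c>0$. Then $M$ is the generic fiber of a saturated subsheaf $\cM\subseteq\Omega_X$, which is a subbundle outside a closed set $Z\subset X$ of codimension at least two. Its determinant extends to an invertible subsheaf
\begin{equation}\label{det}
\cL=\bigl({\textstyle\bigwedge^c}\cM\bigr)^{\vee\vee}\subseteq\Omega_X^c .
\end{equation}
If $X$ is Fano, then $\cL$ is not trivial.

\subsection{Self-maps from curves of genus at most one}
Multiplication maps on genus one fibrations were used to propagate rational points in \cite{BT,HT}. Related Abel--Jacobi constructions give the unirationality results of \cite{CLOP,Massarenti}. In our situation the fibration lives on a bundle over $X$.

\begin{proposition}\label{prop curves}
Let $X$ be a smooth projective variety, and let $\pi:\Gamma\to X$ be a smooth morphism of varieties with $\CC(\Gamma)$ purely transcendental over $\CC(X)$. Let $f:\Gamma\to B$ be a smooth proper morphism whose fibers are connected curves of genus at most one, not contracted by $\pi$. If $X$ is not unirational, then for some $c>0$ there is an invertible subsheaf $\cL\subseteq\Omega_X^c$ such that $\pi^*\cL$ has degree zero on the fibers of $f$.

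In particular, if $X$ is Fano of Picard number one, then $X$ is unirational.
\end{proposition}
\begin{proof}
If the genus is zero, take $\Delta=\Gamma\times_B\Gamma$, $s=\pi\circ\mathrm{pr}_1$ and $t=\pi\circ\mathrm{pr}_2$. The generic fiber of $\mathrm{pr}_1$ is a conic with a rational point, given by the diagonal. So $\CC(\Delta)$ is purely transcendental over $s^*\CC(X)$.

If the genus is one, let $H$ be an ample divisor on $X$, and let $d>0$ be the degree of $\pi^*H$ on the fibers. Using $\Gamma\simeq\Pic^1_{\Gamma/B}$, define a $B$-morphism $\sigma:\Gamma\to\Gamma$ by
\[
\sigma(\gamma)\sim(d+1)\gamma-\pi^*H\qquad\text{on the fiber through }\gamma .
\]
On each fiber $\sigma$ is multiplication by $d+1$ followed by a translation, so $\sigma$ is \'etale of degree $(d+1)^2$. Take $\Delta=\Gamma$, $s=\pi$ and $t=\pi\circ\sigma$.

In both cases $s$ and $t$ are smooth. Assume that $X$ is not unirational. Let $M$ be given by Proposition~\ref{prop iteration}, and let $\cM$, $Z$, $\cL$ be as in \eqref{det}. Since $\pi^{-1}(Z)$ has codimension at least two in $\Gamma$, it does not dominate $B$. After shrinking $B$ we may assume it is empty. Then $s^*\cM$ and $t^*\cM$ are subbundles of $\Omega_\Delta$ with the same generic fiber. Hence they are equal, and $s^*\cL\simeq t^*\cL$.

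Let $\ell$ be the degree of $\pi^*\cL$ on a fiber $C$ of $f$. In genus zero, restriction to $C\times\{\gamma\}$ gives $\ell=0$. In genus one, restriction to $C$ gives $\ell=(d+1)^2\ell$, and again $\ell=0$.

If $X$ is Fano of Picard number one, then $\ell=0$ forces $\cL$ to be trivial, which is impossible.
\end{proof}

\begin{corollary}\label{cor bundle}
Let $X$ be a Fano manifold of dimension $n\ge2$ and Picard number one. Let $\cE$ be a vector bundle of rank $n-1$ with $\det\cE\simeq\omega_X^{-1}$, and let $W\otimes\cO_X\to\cE$ be a surjection from a trivial bundle. If the section defined by a general element of $W$ has a zero, then $X$ is unirational.
\end{corollary}
\begin{proof}
The incidence variety $\{(x,[w])\in X\times\PP(W): w(x)=0\}$ is the projectivization of a vector bundle on $X$. It has dimension $\dim W$, and by hypothesis it dominates $\PP(W)$. Over a dense open subset of $\PP(W)$ it is therefore a smooth family of curves, and these have trivial canonical bundle by adjunction. Pass to the Stein factorization and apply Proposition~\ref{prop curves}.
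\end{proof}

\subsection{Self-maps from families of lines}\label{sec lines}
Let $X\subset\Gr(2,V)$ be a smooth subvariety. Its universal line is
\[
\Gamma_X=\PP(\cU|_X)=\{(U,[v])\in X\times\PP(V)\;:\;v\in U\},
\]
with projections $\pi:\Gamma_X\to X$ and $q:\Gamma_X\to\PP(V)$. The relative canonical bundle of $\pi$ is $\pi^*\cO_X(1)\otimes q^*\cO(-2)$. So if $\omega_X=\cO_X(-1)$, then
\begin{equation}\label{canonical}
\omega_{\Gamma_X}=q^*\cO_{\PP(V)}(-2).
\end{equation}

When $q$ is a double cover we can use its involution. Moving families of involutions also appear in \cite{DKZ}, where they give a criterion for algebraic ellipticity.

\begin{proposition}\label{prop involution}
Let $X\subset\Gr(2,V)$ be a smooth subvariety of Picard number one with $\omega_X=\cO_X(-1)$. If $q$ is generically finite of degree two onto its image, then $X$ is unirational.
\end{proposition}
\begin{proof}
Let $\sigma\ne\mathrm{id}$ be the birational involution of $\Gamma_X$ with $q\circ\sigma=q$. Choose a smooth projective variety $\widetilde\Gamma$ and birational morphisms $p,p':\widetilde\Gamma\to\Gamma_X$ with $p'=\sigma\circ p$. By \eqref{canonical}, their ramification divisors $R$ and $R'$ are linearly equivalent. Since $R$ is $p$-exceptional, $h^0(\cO(R))=1$, and so $R=R'$. Thus $p$ and $p'$ contract the same divisors, and $\sigma$ is an isomorphism in codimension one.

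Assume that $X$ is not unirational. Apply Proposition~\ref{prop iteration} with $s=\pi$ and $t=\pi\circ\sigma$, and let $\cM$ and $\cL$ be as in \eqref{det}. Outside a closed subset of codimension at least two, $s^*\cM$ and $t^*\cM$ are subbundles of $\Omega_{\Gamma_X}$ with the same generic fiber. Hence $\sigma^*$ fixes the class of $\pi^*\cL$ in $\Pic(\Gamma_X)$. As $\cL$ is nontrivial and $X$ has Picard number one, $\sigma^*$ also fixes $\pi^*\cO_X(1)$.

The complete linear system of this line bundle defines $\pi$, so $\sigma$ permutes the general fibers of $\pi$. If it sends the fiber over $U$ to the fiber over $U'$, then $q\circ\sigma=q$ gives $\PP(U)=\PP(U')$. So $\pi\circ\sigma=\pi$, and $\sigma$ is the identity, a contradiction.
\end{proof}

\section{New unirational Fano manifolds of index one}\label{results}
The fifth column of Table~\ref{table} shows, for each of K\"uchle's types, the structure from which unirationality follows. In most cases it is a vector bundle as in Corollary~\ref{cor bundle} or a double cover as in Proposition~\ref{prop involution}. The hypotheses are verified in Section~\ref{cases}, and the outcome is our main result.

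\begin{theorem}\label{thm kuchle}
Every smooth K\"uchle fourfold is unirational.
\end{theorem}

The types (b7), (b6), (b1) and (b2) each belong to an infinite series, and we treat these series in all dimensions.

\begin{theorem}\label{thm ci}
Let $X\subset\Gr(2,N)$ be a smooth Fano complete intersection of dimension at least three, whose multidegree is one of
\[
(1,\dots,1),\qquad(1,\dots,1,2),\qquad(1,\dots,1,3),\qquad(1,\dots,1,2,2).
\]
Then $X$ is unirational.
\end{theorem}

Two consequences are immediate. The first uses Example~\ref{ex irrational}.

\begin{corollary}\label{cor luroth}
The very general K\"uchle fourfolds of types \textup{(b8)}, \textup{(b10)}, \textup{(b11)}, \textup{(c1)}, \textup{(c2)}, \textup{(c5)} and \textup{(c6)} are Fano fourfolds of index one and Picard number one which are unirational but not rational.
\end{corollary}

A variety over a number field that is unirational over $\CC$ is unirational over a finite extension of that field. This gives the second.

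\begin{corollary}\label{cor density}
Let $X$ be a variety over a number field such that $X_\CC$ is as in Theorem~\ref{thm kuchle} or Theorem~\ref{thm ci}. Then rational points on $X$ are potentially dense.
\end{corollary}

\begin{remark}
We make no claim about the complete intersection fourfolds of index one in projective space, such as the quintic, for which we have found no rational family of self-maps. We also do not consider the zero loci in generalized Grassmannians, classified in \cite{Frassineti}, that are not on K\"uchle's list.
\end{remark}

\subsection{Complete intersections in Grassmannians of lines}
We now prove Theorem~\ref{thm ci}. Let $r$ be the codimension of $X$ in $\Gr(2,V)$. By the Lefschetz theorem, $X$ has Picard number one. The Fano condition says that the degrees of the equations add up to at most $N-1$. This leaves three cases.

\subsubsection{The case $r\le N-3$}
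This includes the last two multidegrees. Let $\Gamma$ be the variety of flags
\[
\langle v\rangle\subset U\subset W\subseteq V,\qquad U\in X,\quad \dim W=r+3 .
\]
It is a fiber product of two Grassmann bundles over $X$. The fiber over $(\langle v\rangle,W)$ of the projection $\Gamma\to\mathrm{Fl}(1,r+3;V)$ is cut out in $\PP(W/\langle v\rangle)=\PP^{r+1}$ by the $r$ equations of $X$. So this projection is surjective, and its relative dimension is
\[
\bigl(2N-3-r+(r+1)(N-r-3)\bigr)-\bigl(N-1+(r+2)(N-r-3)\bigr)=1 .
\]
Its general fiber is then a smooth complete intersection curve with the same multidegree as $X$: a line, a conic, a plane cubic or an elliptic quartic. Proposition~\ref{prop curves} applies.

\subsubsection{The case $r=N-2$}
The multidegree is $(1,\dots,1)$ or $(1,\dots,1,2)$, and $\dim\Gamma_X=N-1$. The degree of $q:\Gamma_X\to\PP(V)$ is the intersection number of $X$ with the linear space $\PP(V/\langle v\rangle)\subset\Gr(2,V)$, so it is $1$ or $2$ respectively. In the first case $\Gamma_X$ is rational. In the second $X$ has index one, and Proposition~\ref{prop involution} applies.

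\subsubsection{The case $r=N-1$}
Now $X$ has index one and is defined by a subspace $A\subset\bigwedge^2V^\vee$ of dimension $N-1$. We use the second ruling of the Palatini hypersurface $Y=q(\Gamma_X)$, which is studied for general $A$ in \cite{BCV}.

For $v\ne0$, consider the map between spaces of dimension $N-1$
\[
\mu_v:A\to(V/\langle v\rangle)^\vee,\qquad a\mapsto a(v,\cdot).
\]
The fiber $q^{-1}([v])$ is the projectivized annihilator of the image of $\mu_v$. In particular $Y$ is the locus where $\ker\mu_v\ne0$. By \eqref{canonical} the general fiber of $\Gamma_X\to Y$ has trivial canonical bundle. Being a projective space, it is a point. So $\Gamma_X\to Y$ is birational, and $\ker\mu_v$ has dimension one on a dense open subset $Y^\circ\subseteq Y$. This defines a morphism $\alpha:Y^\circ\to\PP(A)$.

Let $P$ be a smooth dense open subset of $\overline{\alpha(Y^\circ)}$ on which the kernels of the skew forms make up a trivial bundle $\cK\subseteq V\otimes\cO_P$. The projection $\PP(\cK)\to\PP(V)$ lands in $Y$. It is birational onto $Y$, with inverse $[v]\mapsto(\alpha([v]),[v])$. If $\cK$ has rank one, then $\dim P=\dim\Gamma_X=N-2$. So $P$ is dense in $\PP(A)$, the variety $\Gamma_X$ is rational, and we are done.

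Suppose that $\cK$ has rank at least two. Blowing up a section of $\PP(\cK)\to P$ and projecting from it, we get a $\PP^1$-bundle $f:\Gamma\to B$ over a smooth variety, together with a birational map $g:\Gamma\dashrightarrow\Gamma_X$ over $\PP(V)$. Each fiber of $f$ maps isomorphically onto a line contained in $\PP(\ker a)$, for some nonzero $a\in A$.

The indeterminacy locus of $g$ has codimension at least two, so after shrinking $B$ we may assume that $g$ is a morphism. By \eqref{canonical}, its ramification divisor has degree $-2+2=0$ on the fibers of $f$, and therefore does not dominate $B$. Shrinking $B$ again, we may assume that $g$ is \'etale.

The fibers of $f$ are not contracted by $\pi\circ g$. Otherwise we would have $U\subseteq\ker a$ for some $U\in X$ and some nonzero $a\in A$. The hyperplane defined by $a$ would then be tangent to $\Gr(2,V)$ at $U$, contrary to the smoothness of $X$. Proposition~\ref{prop curves}, applied to $\pi\circ g$ and $f$, completes the proof of Theorem~\ref{thm ci}. \qed

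\subsection{An application to Pfaffian hypersurfaces}
The last case, with $N=2m$, combines with the birational map recalled in Example~\ref{ex bcv} to give the following.

\begin{corollary}\label{cor pfaffian}
For every $m\ge3$, the Pfaffian of a general skew-symmetric $2m\times2m$ matrix of linear forms on $\PP^{2m-2}$ defines a unirational hypersurface of degree $m$.
\end{corollary}

\section{Verification of the cases in K\"uchle's list}\label{cases}
In this section we prove Theorem~\ref{thm kuchle}. Let $X$ be a smooth K\"uchle fourfold. Until Subsection~\ref{sec higher}, it has Picard number one.

\subsection{Types (b1), (b2), (b3), (b6), (b7)}\label{sec ci types}
All of these except (b3) are covered by Theorem~\ref{thm ci}. For (b3) we recall the identification with (b7), due to Manivel \cite{Manivel}, in a form valid for every member.

Let $\dim V=6$. Since $\cU(1)\simeq\cU^\vee$ has no higher cohomology on $\Gr(2,V)$, the section of $\cQ(1)$ defining $X$ lifts to a section of $V\otimes\cO(1)$, that is, to a linear map $\varphi:\bigwedge^2V\to V$. Write $(p,w)$ for the points of $\bigwedge^2(V\oplus\CC)=\bigwedge^2V\oplus V$. The open subset $\{p\ne0\}$ of $\Gr(2,V\oplus\CC)$ is the total space of the subbundle $\cU(1)\subset V\otimes\cO(1)$ on $\Gr(2,V)$. The six linear equations $w=\varphi(p)$ cut out a subscheme of $\Gr(2,V\oplus\CC)$ which lies in this open subset and projects isomorphically onto $X$. So $X$ is of type (b7).

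\subsection{Types (b5), (b8), (b10)}\label{sec double}
We check that $q$ has degree two onto its image, so that Proposition~\ref{prop involution} applies.

\subsubsection*{Type \textup{(b5)}}
On $\PP(V/\langle v\rangle)=\PP^4$ we have $\cU^\vee=\cO\oplus\cO(1)$, so $\cF$ restricts to $\cO(1)^{\oplus3}\oplus\cO(2)$. Its top Chern number is $2$, and this is the degree of $q:\Gamma_X\to\PP^5$.

\subsubsection*{Type \textup{(b8)}}
The section of $S^2\cU^\vee$ is a quadratic form on $V=\CC^7$. Suppose that its kernel contains a vector $v\ne0$. The isotropic planes $U\ni v$ form a set of dimension at least $4$, which meets the three hyperplanes. At such a point $U$, every form in the image of the differential $T_U\Gr(2,V)\to S^2U^\vee$ vanishes at $v$. This contradicts transversality.

So the form defines a smooth quadric $Q^5\subset\PP^6$. The lines of $Q^5$ through a point form a quadric threefold, and $X$ is cut out in the variety of lines of $Q^5$ by three hyperplanes. Hence $q:\Gamma_X\to Q^5$ has degree two.

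\subsubsection*{Type \textup{(b10)}}
The section of $\cQ^\vee(1)$ is a $3$-form $\omega$ on $V=\CC^7$, and it vanishes at $U=\langle u_1,u_2\rangle$ exactly when $\omega(u_1,u_2,\cdot)=0$. Suppose that $\omega$ is not in the open orbit, and take $P$ as in Lemma~\ref{lem trivector}. The section vanishes on the plane $\Gr(2,P)$. At a point $U$ of this plane, the image of its differential is spanned by the linear forms $\omega(u,w,\cdot)$ with $u\in U$ and $w\in V$. These all vanish on $P$, so the differential is not onto $(V/U)^\vee$. Since the plane meets the quadric, this contradicts transversality.

So $\omega$ is in the open orbit, and its zero locus is the five-dimensional adjoint variety of $G_2$ (see \cite{Mukai}). The universal line over it is the full flag variety of $G_2$. This is a $\PP^1$-bundle over a smooth quadric $Q^5\subset\PP^6$, and its fibers map to lines in $\Gr(2,V)$. As $X$ is a quadric section, $q:\Gamma_X\to Q^5$ has degree two.

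\subsection{Types (c1), (c2), (c3), (c5), (c6)}\label{sec rank three}
We apply Corollary~\ref{cor bundle} to $\cE=\cU^\vee|_X$, which has rank three and determinant $\omega_X^{-1}$, and is generated by $V^\vee$. We must show that $X$ meets $\Gr(3,V')$ for a general hyperplane $V'\subset V$.

For (c1) we intersect the sixfold $\Gr(3,5)$ with five hyperplanes, and there is nothing to prove. For the other types, let $\cQ'$ be the quotient bundle on $\Gr(3,V')$, so that $\cQ$ restricts to $\cQ'\oplus\cO$. Then $\cF$ restricts to the sum of two ample line bundles and a bundle $\cF'$ of rank $\dim\Gr(3,V')-3$. It suffices to show that every section of $\cF'$ has a zero. Its zero locus then has dimension at least three, and so meets the two ample divisors.

For (c2) we have $\cF'=\bigwedge^2\cU^\vee$, and every skew form on $\CC^5$ has an isotropic subspace of dimension three. For (c3), (c5) and (c6) we are on $\Gr(3,6)$, and $\cF'$ is a sum of two bundles, each equal to $\bigwedge^2\cU^\vee$ or to $(\cQ')^\vee(1)=\bigwedge^2\cQ'$. Both have the Schubert class $\sigma_{2,1}$ as top Chern class. Hence $c_6(\cF')=\sigma_{2,1}^2\ne0$.

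\subsection{Type (b11)}\label{sec b11}
The section of $\cQ^\vee(1)$ is a $3$-form $\omega$ on $V=\CC^8$. A plane meets any two hyperplanes, so the argument given for (b10) shows that $\omega$ is in the open orbit. By \cite[Proposition~4.7]{Kuz} we may then assume that
\[
V=\mathfrak{sl}(T),\qquad T=\CC^3,\qquad \omega(u_1,u_2,u_3)=\mathrm{tr}([u_1,u_2]u_3).
\]
The zero locus $Y\subset\Gr(2,V)$ of $\omega$ is a smooth Fano sixfold. It parameterizes the abelian planes in $\mathfrak{sl}(T)$. The Cartan subalgebras are dense in $Y$, because the variety of pairs of commuting matrices is irreducible \cite{MT}. The fourfolds of type (b11) are linear sections of $Y$, so $Y$ has Picard number one by the Lefschetz theorem.

Consider the morphism of vector bundles on $Y$
\[
\beta:\cU\otimes T\to S^2T^\vee\otimes\cO_Y,\qquad \beta(u\otimes y)(x)=\det(x,ux,y).
\]
At a Cartan subalgebra, its image is the net of conics through the three common eigenvectors. Hence $\beta$ has rank at most three everywhere.

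The locus where the rank is smaller is closed and $\mathrm{SL}(T)$-invariant. If it were nonempty, it would contain a point fixed by the upper triangular subgroup. The only planes in $\mathfrak{sl}_3$ stable under this subgroup are $\langle E_{12},E_{13}\rangle$ and $\langle E_{13},E_{23}\rangle$, where the $E_{ij}$ are the matrix units. At these two points the images of $\beta$ are
\[
\langle x_2^2,\,x_2x_3,\,x_3^2\rangle\qquad\text{and}\qquad\langle x_1x_3,\,x_2x_3,\,x_3^2\rangle .
\]
So $\beta$ has constant rank three, and $\cE=\coker\beta$ is a vector bundle of rank three generated by $S^2T^\vee$.

The planes $\langle\mathrm{diag}(1,1,-2),\,aE_{12}+bE_{21}\rangle$, for $[a:b]\in\PP^1$, form a line in $Y$. Along this line the image of $\beta$ is
\[
\langle x_1x_3,\;x_2x_3,\;bx_1^2-ax_2^2\rangle\simeq\cO^{\oplus2}\oplus\cO(-1).
\]
Therefore $\det\cE=\cO_Y(1)$, which restricts to $\omega_X^{-1}$.

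Finally, a smooth conic contains three non-collinear points, so the section of $\cE$ it defines vanishes at some Cartan subalgebra. Its zero locus in $Y$ has dimension at least three, and thus meets the two hyperplanes defining $X$. Corollary~\ref{cor bundle} applies to $\cE|_X$.

\subsection{Types (b4), (b9), (c7), (d3)}\label{sec higher}
Here we start from the descriptions in Example~\ref{ex kuznetsov}.

\subsubsection*{Types \textup{(b9)} and \textup{(d3)}}
In a smooth projective family whose general fiber is rational, every fiber is rational \cite{KT}. So $X$ is rational.

\subsubsection*{Type \textup{(c7)}}
The section of $\bigwedge^3\cU^\vee$ on $\Gr(5,V)$ is a $3$-form $\omega$ on $V=\CC^8$. Suppose that $\omega$ is not in the open orbit, and take $P$ as in Lemma~\ref{lem trivector}. For $U\supset P$, we have $\omega|_U=0$ exactly when $U/P$ is isotropic for the skew forms $\omega(p,\cdot,\cdot)$, $p\in P$. These subspaces $U$ form a linear section of $\Gr(2,V/P)$ of dimension at least three, which meets the hyperplane. At each of them the image of the differential consists of $3$-forms vanishing on $P$. This contradicts transversality.

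So $\omega$ is in the open orbit, and $X$ is birational to an irreducible cubic in $\PP^5$. Since $H^0(X,\Omega^1_X)=0$, this cubic is not a cone over a smooth plane cubic. Every other irreducible cubic fourfold is unirational (see \cite{KollarCubic}).

\subsubsection*{Type \textup{(b4)}}
By the Lefschetz theorem, every line bundle on $X\subset\PP^3\times\PP^3$ is of the form $\cO_X(a,b)$. The lines of $Q^4$ through a point form a product of two lines $\PP^1\times\PP^1\subset\PP^3\times\PP^3$. Hence $q:\Gamma_X\to Q^4$ is surjective, and its general fiber $C$ is a smooth curve of bidegree $(2,2)$, of genus one.

If $X$ were not unirational, Proposition~\ref{prop curves} would give $\cO_X(a,b)\subseteq\Omega_X^c$ with $c>0$ and of degree $2a+2b=0$ on $C$. The general fibers of the two projections $X\to\PP^3$ are smooth conics, on which $\Omega_X$ restricts to $\cO_{\PP^1}(-2)\oplus\cO_{\PP^1}^{\oplus3}$. Restriction to these conics gives $a\le0$ and $b\le0$. So $a=b=0$, which contradicts $H^0(X,\Omega_X^c)=0$.

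This completes the proof of Theorem~\ref{thm kuchle}. \qed

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $G$ & $\cF$ & $K_X^4$ & Source of unirationality & See \\
\hline\hline
(b1) & $\Gr(2,5)$ & $\cO(1)\oplus\cO(3)$ & $15$ & plane cubics & \ref{sec ci types}\\ \hline
(b2) & $\Gr(2,5)$ & $\cO(2)^{\oplus2}$ & $20$ & elliptic quartics & \ref{sec ci types}\\ \hline
(b3) & $\Gr(2,6)$ & $\cQ(1)$ & $42$ & same as (b7) & \ref{sec ci types}\\ \hline
(b4)$^*$ & $\Gr(2,6)$ & $S^2\cU^\vee\oplus\cO(2)$ & $40$ & elliptic quartics & \ref{sec higher}\\ \hline
(b5) & $\Gr(2,6)$ & $\cU^\vee(1)\oplus\cO(1)^{\oplus2}$ & $33$ & $\Gamma_X\to\PP^5$ of degree $2$ & \ref{sec double}\\ \hline
(b6) & $\Gr(2,6)$ & $\cO(1)^{\oplus3}\oplus\cO(2)$ & $28$ & $\Gamma_X\to\PP^5$ of degree $2$ & \ref{sec ci types}\\ \hline
(b7) & $\Gr(2,7)$ & $\cO(1)^{\oplus6}$ & $42$ & Palatini hypersurface & \ref{sec ci types}\\ \hline
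(b8) & $\Gr(2,7)$ & $S^2\cU^\vee\oplus\cO(1)^{\oplus3}$ & $56$ & $\Gamma_X\to Q^5$ of degree $2$ & \ref{sec double}\\ \hline
(b9)$^*$ & $\Gr(2,7)$ & $(S^2\cU^\vee)^{\oplus2}$ & $80$ & rational & \ref{sec higher}\\ \hline
(b10) & $\Gr(2,7)$ & $\cQ^\vee(1)\oplus\cO(2)$ & $36$ & $\Gamma_X\to Q^5$ of degree $2$ & \ref{sec double}\\ \hline
(b11) & $\Gr(2,8)$ & $\cQ^\vee(1)\oplus\cO(1)^{\oplus2}$ & $57$ & $\cE=\coker\beta$ & \ref{sec b11}\\ \hline
(c1) & $\Gr(3,6)$ & $\cO(1)^{\oplus5}$ & $42$ & $\cE=\cU^\vee$ & \ref{sec rank three}\\ \hline
(c2) & $\Gr(3,6)$ & $\bigwedge^2\cU^\vee\oplus\cO(1)\oplus\cO(2)$ & $32$ & $\cE=\cU^\vee$ & \ref{sec rank three}\\ \hline
(c3) & $\Gr(3,7)$ & $\cQ^\vee(1)^{\oplus2}$ & $72$ & $\cE=\cU^\vee$ & \ref{sec rank three}\\ \hline
(c5) & $\Gr(3,7)$ & $\bigwedge^2\cU^\vee\oplus\cQ^\vee(1)\oplus\cO(1)$ & $66$ & $\cE=\cU^\vee$ & \ref{sec rank three}\\ \hline
(c6) & $\Gr(3,7)$ & $(\bigwedge^2\cU^\vee)^{\oplus2}\oplus\cO(1)^{\oplus2}$ & $61$ & $\cE=\cU^\vee$ & \ref{sec rank three}\\ \hline
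(c7)$^*$ & $\Gr(5,8)$ & $\bigwedge^3\cU^\vee\oplus\cO(1)$ & $102$ & birational to a cubic & \ref{sec higher}\\ \hline
(d3)$^*$ & $\Gr(5,10)$ & $(\bigwedge^2\cU^\vee)^{\oplus2}\oplus\cO(1)$ & $120$ & rational & \ref{sec higher}\\ \hline
\end{tabular}
\medskip
\caption{K\"uchle fourfolds $X\subset G$, defined by a section of $\cF$. An asterisk marks the types of Picard number greater than one.}
\label{table}
\end{table}

\clearpage

\begin{thebibliography}{99}

\bibitem{BFGMP} V. Benedetti, A. Fay, J. Gu\'er\'e, L. Manivel, and N. Perrin, \emph{An atomic criterion for irrationality without quantum computations}, arXiv:2607.26718.

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem{BCV} M. Bolognesi, C. Ciliberto, and A. Verra, \emph{On Fano varieties of index one that are linear sections of Grassmannians of lines}, arXiv:2609.21503.

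\bibitem{Casagrande} C. Casagrande, \emph{Rank 2 quasiparabolic vector bundles on $\PP^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. \textbf{280} (2015), 981--988.

\bibitem{CLOP} I. Cheltsov, K. Loginov, D. Orlov, and Yu. Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

\bibitem{DKZ} A. Dvorsky, S. Kaliman, and M. Zaidenberg, \emph{Algebraic ellipticity of quartic double spaces}, arXiv:2610.07260.

\bibitem{Fay} A. Fay, \emph{Quantum cohomology and irrationality of K\"uchle fourfolds}, arXiv:2611.21576.

\bibitem{Frassineti} A. Frassineti, \emph{Prime Fano fourfolds in classical and generalized Grassmannians}, arXiv:2609.09310.

\bibitem{HT} J. Harris and Yu. Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem{IP} V. A. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

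\bibitem{KollarBook} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem{KollarCubic} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem{KT} M. Kontsevich and Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019), 415--432.

\bibitem{Kuchle} O. K\"uchle, \emph{On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians}, Math. Z. \textbf{218} (1995), 563--575.

\bibitem{Kuz} A. Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. \textbf{79} (2015), 698--709; arXiv:1501.03299.

\bibitem{Lascoux} A. Lascoux, \emph{Degree of the dual of a Grassmann variety}, Comm. Algebra \textbf{9} (1981), 1215--1225.

\bibitem{Manivel} L. Manivel, \emph{On Fano manifolds of Picard number one}, Math. Z. \textbf{281} (2015), 1129--1135.

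\bibitem{Massarenti} A. Massarenti, \emph{Unirational Fano threefolds}, arXiv:2608.22333.

\bibitem{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Mukai} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{Tevelev} E. Tevelev, \emph{Projective duality and homogeneous spaces}, Encyclopaedia Math. Sci., vol.~133, Springer, 2005.

\end{thebibliography}

\end{document}
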